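# A short proof of Yoshii's theorem on primitive idempotents for the Frobenius kernels of SL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshii constructed recursively a complete set of primitive idempotents in the hyperalgebra of the $r$-th Frobenius kernel of $\mathrm{SL}_2$, and determined the projective modules they generate. We show that each of these idempotents is a product of $r$ commuting copies of Seligman's idempotents for $r=1$. This gives a short proof of the full theorem, in every positive characteristic, from Kostant's commutation formulas and Lucas' theorem.

## 1. Introduction

Let $\mathcal U$ be the hyperalgebra of $\mathrm{SL}_2$ over a field $k$ of characteristic $p>0$, and let $\mathcal U_r$ be that of the $r$-th Frobenius kernel.

**Previous work.** Seligman [S] wrote $1\in\mathcal U_1$ explicitly as a sum of orthogonal primitive idempotents for odd $p$. Yoshii [Y1, Propositions 5.5 and 5.6, Theorem 5.8] did this for all $p$ and $r$, and for certain larger algebras $\mathcal U_{r,r'}$. He also identified the projective module generated by each idempotent. His is the only proof I know, and the sequels [Y2, Y3] build on it. After the case $r=1$, it has two main parts.

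1. Certain operators $Z(-;\pi)$ are shown to be injective algebra homomorphisms. They are built from the non-multiplicative map $\mathrm{Fr}'$ of Gros and Kaneda [GK].
2. The projective modules are identified by finding the largest divided power $X^{(n)}$ that does not kill a given idempotent. This uses the lifting of projective $\mathcal U_r$-modules to $\mathrm{SL}_2$ and their extreme weights.

In a different context, Lonergan [L] proved for $p\ge3$ that $X^{(p^i)}$ and $Y^{(p^i)}$ generate a copy of $\mathcal U_1$. The hard relation is $h^p=h$ for their commutator $h$. He obtains it by showing that $h-\binom H{p^i}$ is idempotent, using a congruence modulo $p^3$ and an induction on $i$.

**What is new.** We prove a product formula for Yoshii's elements (Theorem 2). We also derive Lonergan's relation from a single commutation identity, for all $p$ including $2$ (Lemma 4).

These replace both parts of the original proof. The products are orthogonal idempotents because their factors commute. Each of them fixes one monomial in one simple module and kills all the other basis monomials of the simple modules. This gives primitivity and the isomorphism type together.

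We need no multiplicativity of $Z(-;\pi)$, no information on the structure of projective modules, and no tensor product theorem. No result of [S], [L] or [Y1] is assumed.

## 2. Notation and statements

### The hyperalgebra

We use the following standard facts about Kostant's $\mathbb Z$-form [H, §26]. The algebra $\mathcal U$ has basis $Y^{(m)}\binom HnX^{(m')}$ with $m,n,m'\ge0$. We view the span of the $\binom Hn$ as an algebra of functions $f:\mathbb Z\to k$. This is legitimate because the matrix $\big(\binom\nu n\big)_{\nu,n\ge0}$ is unitriangular. Then

$$
\begin{aligned}
X^{(m)}X^{(n)}&=\tbinom{m+n}{m}X^{(m+n)}, & f(H)X^{(m)}&=X^{(m)}f(H+2m),\\
Y^{(m)}Y^{(n)}&=\tbinom{m+n}{m}Y^{(m+n)}, & f(H)Y^{(m)}&=Y^{(m)}f(H-2m),
\end{aligned}\tag{1}
$$

$$
X^{(m)}Y^{(n)}=\sum_{l=0}^{\min(m,n)}Y^{(n-l)}X^{(m-l)}\binom{H+m-n}{l}.\tag{2}
$$

There is an anti-automorphism $\sigma$ that exchanges $X^{(m)}$ with $Y^{(m)}$ and fixes every $f(H)$.

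For $1\le r\le r'$, let $\mathcal U_{r,r'}$ be the subalgebra spanned by the basis elements with $m,m'<p^r$ and $n<p^{r'}$. Thus $\mathcal U_r=\mathcal U_{r,r}$. Let $\mathrm{Fr}'$ be the linear map
$$Y^{(m)}\tbinom HnX^{(m')}\longmapsto Y^{(pm)}\tbinom H{pn}X^{(pm')}.$$

Lucas' theorem says that, for $q$ a power of $p$,
$$
\binom{m+qm'}{n+qn'}\equiv\binom mn\binom{m'}{n'}\pmod p\qquad(0\le m,n<q,\ m'\in\mathbb Z,\ n'\ge0).
$$
It has these immediate consequences.

- The $\binom Hn$ with $n<q$ span the functions of period $q$.
- $\binom Hq$ is the function $\nu\mapsto\lfloor\nu/q\rfloor$, and $(\mathrm{Fr}'f)(\nu)=f(\lfloor\nu/p\rfloor)$.
- $\mu_a^{(r)}:=\binom{H-a-1}{p^r-1}$ is the indicator function of $a+p^r\mathbb Z$. We write $\mu_a=\mu_a^{(1)}$.

### Yoshii's elements

For odd $p$, let $\mathcal P$ be the set of integer pairs $\pi=(a,j)$ with $0\le a<p$ and $0\le j\le(p-1)/2$. Put $F_\pi(t)=\psi_j\big(t+(a+1)^2/4\big)$, where
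$$
\psi_0(\xi)=\prod_{l\in\mathbb F_p\setminus\{0\}}(\xi-l^2),\qquad
\psi_j(\xi)=2(\xi+j^2)\prod_{l\in\mathbb F_p\setminus\{\pm j\}}(\xi-l^2)\quad(j\ne0).
$$
For $p=2$, let $\mathcal P=\{(0,\frac12),(1,0),(1,1)\}$, with $F_\pi=1,\ t,\ t+1$ respectively. Attach integers $b,\beta,s$ to $\pi$ as follows.

| case | condition | $b$ | $\beta$ | $s$ |
|---|---|---|---|---|
| (A) | $a$ even, $2j>p-a$ | $a-p$ | $2j-1$ | $\lceil(p-a)/2\rceil$ |
| (B) | $a$ even, $2j<p-a$ | $a$ | $p-1-2j$ | $0$ |
| (C) | $a$ odd, $2j<a$ | $a-p$ | $p-1-2j$ | $\lceil(p-a)/2\rceil$ |
| (D) | $a$ odd, $2j>a$ | $a$ | $2j-1$ | $0$ |

Since $\deg F_\pi<p$, we can write
$$
F_\pi=\sum_{m=0}^{p-1}c_m(\pi)\,\varphi_{a,m},\qquad\text{where }\ \varphi_{a,m}(t)=\prod_{n=0}^{m-1}\big(t-n(n+a+1)\big).
$$
Put $E(\pi)=\mu_aF_\pi(YX)$. Equation (7) and Lemma 5(d) below show that $E(\pi)=\mu_a\sum_{m=s}^{p-1}c_m(\pi)Y^mX^m$, so the $c_m(\pi)$ are the coefficients used in [Y1]. For $z\in\mathcal U$ define
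$$
Z(z;\pi)=\begin{cases}
\mu_a\sum_{m=s}^{p-1}c_m(\pi)\,Y^mX^{m-s}\,\mathrm{Fr}'(z)\,X^s&\text{in cases (A), (C)},\\[2pt]
\mathrm{Fr}'(z)\,E(\pi)&\text{in cases (B), (D)}.
\end{cases}\tag{3}
$$
For $\boldsymbol\pi=(\pi_0,\dots,\pi_{r-1})\in\mathcal P^r$ with $r\ge2$, Yoshii's element is
$$E(\boldsymbol\pi)=Z\big(E(\pi_1,\dots,\pi_{r-1});\pi_0\big).$$
Write $a_i,b_i,\beta_i$ for the numbers attached to $\pi_i$, and put $b(\boldsymbol\pi)=\sum b_ip^i$ and $\beta(\boldsymbol\pi)=\sum\beta_ip^i$.

### The theorems

Let $\widetilde Q_r(\nu)$ be the projective cover of the simple $\mathcal U_{r,r'}$-module $\widetilde L_r(\nu)$ of highest weight $\nu\in\mathbb Z/p^{r'}\mathbb Z$. These simple modules are recalled in Section 5. For $r'=r$ we write $Q_r(\nu)$.

**Theorem 1** (Yoshii). *Let $1\le r\le r'$. The elements*
$$E(\boldsymbol\pi)\,\mathrm{Fr}'^{\,r}\big(\mu_{a'}^{(r'-r)}\big),\qquad\boldsymbol\pi\in\mathcal P^r,\quad 0\le a'<p^{r'-r},$$
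*are pairwise orthogonal primitive idempotents of $\mathcal U_{r,r'}$ with sum $1$. The left ideal generated by such an element is isomorphic to $\widetilde Q_r(\beta(\boldsymbol\pi)+a''p^r)$, where $a''=a'$ if $b(\boldsymbol\pi)\ge0$ and $a''=a'+1$ if $b(\boldsymbol\pi)<0$.*

*In particular, taking $r'=r$, the $E(\boldsymbol\pi)$ are pairwise orthogonal primitive idempotents of $\mathcal U_r$ with sum $1$, and $\mathcal U_rE(\boldsymbol\pi)\cong Q_r(\beta(\boldsymbol\pi))$.*

Put
$$X_i=X^{(p^i)},\qquad Y_i=Y^{(p^i)},\qquad h_i=[X_i,Y_i],\qquad t_i=Y_iX_i,$$
and let $\delta_a(\xi)=1-(\xi-a)^{p-1}$. Define
$$
e_i(\pi)=\delta_a(h_i)F_\pi(t_i),\qquad e(\boldsymbol\pi)=e_0(\pi_0)\,e_1(\pi_1)\cdots e_{r-1}(\pi_{r-1})\in\mathcal U_r.\tag{4}
$$

**Theorem 2** (product formula). *$E(\boldsymbol\pi)=e(\boldsymbol\pi)$ for all $\boldsymbol\pi\in\mathcal P^r$.*

Sections 3–5 prove Theorem 1 with $e(\boldsymbol\pi)$ in place of $E(\boldsymbol\pi)$. Section 6 proves Theorem 2.

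## 3. One restricted $\mathfrak{sl}_2$-triple for each digit

Grade $\mathcal U$ by $\deg X^{(m)}=m=-\deg Y^{(m)}$. The degree zero subalgebra $\mathcal A$ is spanned by the elements $Y^{(m)}f(H)X^{(m)}$. The anti-automorphism $\sigma$ fixes each of them, so **$\mathcal A$ is commutative** (Gelfand's trick). It contains $h_i$, $t_i$ and
$$B_m:=Y^{(m)}X^{(m)}.$$

The next observation is also used in [L] and [Y1].

**Lemma 3.** *Let $q$ be a power of $p$, let $0\le m'\le m<q$, and let $n\ge0$ be a multiple of $q$. Then $Y^{(n)}$ commutes with $Y^{(m)}X^{(m')}$. In particular, $B_mB_n=Y^{(n)}B_mX^{(n)}=B_{m+n}$.*

*Proof.* Expand $X^{(m')}Y^{(n)}$ by (2) and multiply on the left by $Y^{(m)}$. Each term with $l>0$ vanishes, because $Y^{(m)}Y^{(n-l)}$ has coefficient $\binom{m-l+n}{m}\equiv\binom{m-l}{m}=0$. The last equality of the lemma holds because $\binom{m+n}m\equiv1$. ∎

**Lemma 4.** *For all $p$ and all $i\ge0$,*
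$$X_i^p=Y_i^p=0,\qquad[h_i,X_i]=2X_i,\qquad[h_i,Y_i]=-2Y_i,\qquad h_i^p=h_i.$$

*Proof.* Let $q=p^i$. By (1) and Lucas' theorem, $X_i^m=m!\,X^{(mq)}$ and $Y_i^m=m!\,Y^{(mq)}$. These vanish for $m=p$. By (2),
$$
h_i=\binom Hq+\kappa,\qquad\text{where }\ \kappa=\sum_{0<m<q}f_mB_m,\quad f_m=\binom H{q-m}.\tag{5}
$$
The $f_m$ have period $q$, so $Y_i$ commutes with $\kappa$ by Lemma 3. Also $\binom HqY_i=Y_i\big(\binom Hq-2\big)$. Hence $[h_i,Y_i]=-2Y_i$, and applying $\sigma$ gives $[h_i,X_i]=2X_i$.

The function $\binom Hq$ has values in $\mathbb F_p$ and commutes with $\kappa$. So $h_i^p=h_i$ will follow from $\kappa^2=\kappa$. For $0<m<q$, formulas (1) and (2) give
$$
B_mX_iY_i=Y^{(m)}X^{(m+q)}Y^{(q)}=\sum_{l=0}^q\binom{m+q-l}{m}\binom{H+m}{l}B_{m+q-l}.\tag{6}
$$
The first binomial coefficient vanishes for $0<l\le m$. Now multiply (6) by $f_m$. If $f_m(\nu)\ne0$, then $\nu\bmod q\ge q-m$, and so
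$$(\nu+m)\bmod q<m,\qquad\lfloor(\nu+m)/q\rfloor=\lfloor\nu/q\rfloor+1.$$
Therefore $f_m\binom{H+m}l=0$ for $m<l<q$, and $f_m\binom{H+m}q=f_m\big(\binom Hq+1\big)$. Only the terms $l=0$ and $l=q$ remain. Since $B_{m+q}=B_mY_iX_i$ by Lemma 3, we get
$$f_mB_m\,X_iY_i=f_mB_m\Big(Y_iX_i+\binom Hq+1\Big).$$
This says that $f_mB_m\kappa=f_mB_m$. Summing over $m$ gives $\kappa^2=\kappa$. ∎

Since $h_i^p=h_i$, the elements $\delta_a(h_i)$ with $a\in\mathbb F_p$ are orthogonal idempotents with sum $1$, and $h_i\delta_a(h_i)=a\,\delta_a(h_i)$. The usual $\mathfrak{sl}_2$ identity $[X_i^n,Y_i]=nX_i^{n-1}(h_i+n-1)$ gives
$$Y_i^{n+1}X_i^{n+1}=Y_i^nX_i^n\big(t_i-n(n+h_i+1)\big).$$
By induction on $m$, and then by $X_i^p=0$,
$$
\delta_a(h_i)\,\varphi_{a,m}(t_i)=\delta_a(h_i)\,Y_i^mX_i^m,\qquad\delta_a(h_i)\,\varphi_{a,p}(t_i)=0.\tag{7}
$$

## 4. The polynomials $F_\pi$

For $\pi\in\mathcal P$ put $u=(\beta-b)/2$ and $v=(\beta+b)/2$.

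**Lemma 5.**

(a) *The map $\pi\mapsto(u,v)$ is a bijection from $\mathcal P$ to $T=\{(u,v)\in\mathbb Z_{\ge0}^2:u+v<p\}$.*

(b) *For fixed $a$, the $F_{(a,j)}$ are orthogonal idempotents with sum $1$ in $k[t]/(\varphi_{a,p})$.*

(c) *$F_\pi(u(v+1))=1$.*

(d) *$c_m(\pi)=0$ for $m<u$, and $u\ge s$.*

*Proof.* For $p=2$, the three labels give $(u,v)=(0,0),(1,0),(0,1)$, and $\varphi_{a,2}=t(t+a)$. All four claims are then immediate. Let $p$ be odd.

(a) The table shows that $|b|\le\beta<p$ and $b\equiv\beta\pmod2$, so $(u,v)\in T$. It also shows that $b\equiv a$ and $\beta+1\equiv\pm2j\pmod p$, so $(u,v)$ determines $\pi$. Both sets have $p(p+1)/2$ elements.

(b) Substitute $t=\xi^2-(a+1)^2/4$. The $n$-th factor of $\varphi_{a,p}$ becomes $\xi^2-\big(n+\frac{a+1}2\big)^2$, so $\varphi_{a,p}=(\xi^p-\xi)^2$. This embeds $k[t]/(\varphi_{a,p})$ as the even part of $k[\xi]/\big((\xi^p-\xi)^2\big)$. Since $\delta_l(\xi)=(\xi-\xi^p)/(\xi-l)$ for $l\in\mathbb F_p$, we have
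$$
F_{(a,0)}=\delta_0^2,\qquad F_{(a,j)}=\frac{2(\xi^2+j^2)(\xi^p-\xi)^2}{(\xi^2-j^2)^2}=\delta_j^2+\delta_{-j}^2\quad(j\ne0).
$$
Modulo $(\xi-l')^2$, the polynomial $\delta_l^2$ is $1$ if $l'=l$ and $0$ for all other $l'\in\mathbb F_p$. The Chinese remainder theorem gives (b).

(c) In $\mathbb F_p$, the value $t=u(v+1)=u(u+a+1)$ corresponds to $\xi=u+\frac{a+1}2=\frac{\beta+1}2=\pm j$. Now use the last display.

(d) The only $n\in\{0,\dots,p-1\}$ with $n+\frac{a+1}2=\pm j$ in $\mathbb F_p$ are $u$ and $p-1-v$, and both are at least $u$. So $\varphi_{a,u}$ is a subproduct of $\prod_{l\ne\pm j}(\xi^2-l^2)$ and hence divides $F_\pi$. This means that $c_m(\pi)=0$ for $m<u$. Finally, if $s\ne0$ then $u\ge u-v=p-a\ge s$. ∎

By (7) and Lemma 5(b), for each $i$ the $e_i(\pi)$ with $\pi\in\mathcal P$ are orthogonal idempotents with sum $1$. They lie in the commutative algebra $\mathcal A$. Hence **the $e(\boldsymbol\pi)$ with $\boldsymbol\pi\in\mathcal P^r$ are orthogonal idempotents with sum $1$.**

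## 5. The action on simple modules

We recall the classical description of the simple modules of $R=\mathcal U_{r,r'}$, with its proof. The algebra $\mathcal U$ acts naturally on $k[x,y]$. The monomial $x^vy^u$ has weight $v-u$, meaning that $f(H)$ acts on it by $f(v-u)$, and
$$
X^{(m)}x^vy^u=\tbinom um\,x^{v+m}y^{u-m},\qquad Y^{(m)}x^vy^u=\tbinom vm\,x^{v-m}y^{u+m}.\tag{8}
$$

For $0\le\lambda<p^r$, the module $L(\lambda)=\mathcal Ux^\lambda$ is spanned by the $Y^{(u)}x^\lambda=\binom\lambda ux^{\lambda-u}y^u$. By Lucas' theorem, it has as a basis the monomials $x^vy^u$ whose base-$p$ digits satisfy $u_i+v_i=\lambda_i$ for all $i$. It is simple over $\mathcal U_r$. Indeed, if $u$ is the largest exponent of $y$ in a nonzero vector, then $X^{(u)}$ sends that vector to a nonzero multiple of $x^\lambda$.

Raising all weights by $dp^r$ gives the simple $R$-module $\widetilde L_r(\lambda+dp^r)=L(\lambda)\otimes k_{dp^r}$. The action of $\mathcal U_r$ is unchanged, and only $d$ modulo $p^{r'-r}$ matters.

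Every simple $R$-module $S$ arises this way. The $X^{(m)}$ with $0<m<p^r$ commute and are nilpotent, so their common kernel in $S$ is nonzero. This kernel is stable under the $\mu_\nu^{(r')}$, so it contains a nonzero vector of some weight $\nu$ modulo $p^{r'}$. The universal $R$-module generated by such a vector is cyclic over the local algebra spanned by the $Y^{(m)}$ with $m<p^r$. It therefore has only one simple quotient, and $S\cong\widetilde L_r(\nu)$.

**Proposition 6.** *Theorem 1 holds with $e(\boldsymbol\pi)$ in place of $E(\boldsymbol\pi)$.*

*Proof.* The function $\omega_{a'}=\mathrm{Fr}'^{\,r}\big(\mu_{a'}^{(r'-r)}\big)$ is the indicator of the condition $\lfloor\nu/p^r\rfloor\equiv a'\pmod{p^{r'-r}}$. So the elements $e(\boldsymbol\pi)\omega_{a'}$ are orthogonal idempotents of $R$ with sum $1$.

Let $(u_i,v_i)\in T$ correspond to $\pi_i$, and put
$$w(\boldsymbol\pi)=x^{\sum v_ip^i}\,y^{\sum u_ip^i}.$$
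This monomial lies in $L(\beta(\boldsymbol\pi))$ and has weight $b(\boldsymbol\pi)$. By Lemma 5(a), the $w(\boldsymbol\pi)$ form a basis of $\bigoplus_{0\le\lambda<p^r}L(\lambda)$.

By (8) and Lucas' theorem, $t_i=Y_iX_i$ acts on $w(\boldsymbol\pi)$ by $u_i(v_i+1)$, and $X_iY_i$ acts by $v_i(u_i+1)$. So $h_i$ acts by $v_i-u_i\equiv a_i$. With Lemma 5(c), this gives
$$
\delta_{a_i}(h_i)\,w(\boldsymbol\pi)=e_i(\pi_i)\,w(\boldsymbol\pi)=w(\boldsymbol\pi)\qquad(0\le i<r).\tag{9}
$$

Let $w(\boldsymbol\pi,a')$ be the copy of $w(\boldsymbol\pi)$ in $\widetilde L_r(\beta(\boldsymbol\pi)+a''p^r)$. Its weight is $\nu=b(\boldsymbol\pi)+a''p^r$. Since $|b(\boldsymbol\pi)|<p^r$, the definition of $a''$ says exactly that $\lfloor\nu/p^r\rfloor=a'$. Hence $\epsilon=e(\boldsymbol\pi)\omega_{a'}$ fixes $w(\boldsymbol\pi,a')$.

The vectors $w(\boldsymbol\pi,a')$ form a basis of
$$V=\bigoplus_{\nu\in\mathbb Z/p^{r'}\mathbb Z}\widetilde L_r(\nu).$$
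Each basis vector is fixed by its own idempotent, so by orthogonality it is killed by all the others. Thus $\mathrm{Hom}_R(R\epsilon,V)\cong\epsilon V$ is one-dimensional, spanned by $w(\boldsymbol\pi,a')$.

Every simple $R$-module occurs in $V$. So the projective module $R\epsilon$ has simple head $\widetilde L_r(\beta(\boldsymbol\pi)+a''p^r)$, and is the projective cover of that module. In particular, $\epsilon$ is primitive. ∎

## 6. Proof of the product formula

For $\boldsymbol\pi\in\mathcal P^r$ put $g_i=\sum_mc_m(\pi_i)Y_i^mX_i^m$. By (7), $e_i(\pi_i)=\delta_{a_i}(h_i)g_i$. We show that $e(\boldsymbol\pi)$ and $E(\boldsymbol\pi)$ both equal
$$
G(\boldsymbol\pi):=\mu^{(r)}_{b(\boldsymbol\pi)}\,g_0\cdots g_{r-1}
=\mu^{(r)}_{b(\boldsymbol\pi)}\sum_{n=0}^{p^r-1}\Big(\prod_{i=0}^{r-1}(n_i!)^2c_{n_i}(\pi_i)\Big)B_n.\tag{10}
$$
Here the $n_i$ are the base-$p$ digits of $n$. The two expressions in (10) agree by Lemma 3, because $Y_i^mX_i^m=(m!)^2B_{mp^i}$.

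For $r=1$ we have $e(\pi)=E(\pi)=G(\pi)$, since $\delta_a(H)=\mu_a=\mu_b$. Both steps below are inductions on $r$.

**Step 1: $e(\boldsymbol\pi)=G(\boldsymbol\pi)$.** We use the following remark.

> Let $\epsilon$ and $\delta$ be commuting idempotents of an algebra, with $\epsilon$ primitive. If they fix a common nonzero vector of some module, then $\epsilon\delta=\epsilon$.

Indeed, in the orthogonal decomposition $\epsilon=\epsilon\delta+\epsilon(1-\delta)$ the first term is nonzero.

Let $\boldsymbol\pi=(\boldsymbol\rho,\pi_r)$ with $\boldsymbol\rho\in\mathcal P^r$, and put $\mu=\mu^{(r+1)}_{b(\boldsymbol\pi)}$. Since $b(\boldsymbol\pi)\equiv b(\boldsymbol\rho)\pmod{p^r}$, we have $\mu=\mu^{(r)}_{b(\boldsymbol\rho)}\mathrm{Fr}'^{\,r}(\mu_{a'})$ for some $0\le a'<p$. By induction,
$$\epsilon:=\mu\,e(\boldsymbol\rho)=\mu\,g_0\cdots g_{r-1}=e(\boldsymbol\rho)\,\mathrm{Fr}'^{\,r}(\mu_{a'}).$$
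By Proposition 6, $\epsilon$ is a primitive idempotent of $\mathcal U_{r,r+1}$. This algebra contains $h_r$, by (5). Both $\epsilon$ and $\delta_{a_r}(h_r)$ fix $w(\boldsymbol\pi)$, by (9). So the remark gives $\epsilon\,\delta_{a_r}(h_r)=\epsilon$.

The same remark, applied to $e(\boldsymbol\pi)$ and $\mu$ in $\mathcal U_{r+1}$, gives $e(\boldsymbol\pi)=\mu\,e(\boldsymbol\pi)$. Hence
$$e(\boldsymbol\pi)=\mu\,e(\boldsymbol\rho)\,\delta_{a_r}(h_r)\,g_r=\epsilon\,g_r=G(\boldsymbol\pi).$$

**Step 2: $E(\boldsymbol\pi)=G(\boldsymbol\pi)$.** Let $r\ge2$ and $\pi\in\mathcal P$. We evaluate $Z(z;\pi)$ at $z=\mu_d^{(r-1)}B_n$, where $d\in\mathbb Z$ and $n\ge0$.

Let $f=\mathrm{Fr}'(\mu_d^{(r-1)})$, the indicator of $\lfloor\nu/p\rfloor\equiv d\pmod{p^{r-1}}$. By (1), $z=Y^{(n)}\mu_{d+2n}^{(r-1)}X^{(n)}$, and so
$$\mathrm{Fr}'(z)=Y^{(pn)}f(H-2pn)X^{(pn)}=B_{pn}f(H).$$
This lies in $\mathcal A$, so it commutes with $E(\pi)$. The first line of (3) is therefore valid for this $z$ in cases (B) and (D) too, where $s=0$.

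By Lemma 3, $Y^{(pn)}$ commutes with $Y^mX^{m-s}$ for $s\le m<p$. Hence
$$Y^mX^{m-s}\,B_{pn}f(H)\,X^s=(m!)^2B_{m+pn}\,f(H+2s).$$
The table gives $0\le b+2s<p$ in all four cases. So if $\nu=b+p\nu'$, then $\lfloor(\nu+2s)/p\rfloor=\nu'$. This shows that $\mu_af(H+2s)=\mu^{(r)}_{b+pd}$. Since $c_m(\pi)=0$ for $m<s$ by Lemma 5(d), we obtain
$$
Z\big(\mu_d^{(r-1)}B_n;\pi\big)=\mu^{(r)}_{b+pd}\sum_{m=0}^{p-1}(m!)^2c_m(\pi)\,B_{m+pn}.
$$
By linearity and (10), $Z\big(G(\pi_1,\dots,\pi_{r-1});\pi_0\big)=G(\pi_0,\dots,\pi_{r-1})$. Thus $G$ satisfies the recursion that defines $E$.

This proves Theorem 2. Together with Proposition 6, it proves Theorem 1. ∎

**Remark.** The remaining assertions of [Y1, Proposition 5.5] also follow. Formula (10) gives $\mu^{(r)}_{b(\boldsymbol\pi)}E(\boldsymbol\pi)=E(\boldsymbol\pi)$. Summing (4) over $\pi_1,\dots,\pi_{r-1}$ gives $\sum E(\pi_0,\pi_1,\dots,\pi_{r-1})=E(\pi_0)$.
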